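\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\title[Multi-travelling waves by contraction]{A short construction of multi-travelling waves for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\^ote and Martel that any $N$ bound states of the energy subcritical Klein-Gordon equation in $\R^{1+d}$, moving with distinct velocities, generate a multi-solitary wave. The linearized equation is solved in an exponentially weighted space-time $L^2$ space by Plancherel's theorem, and the solution is then obtained by contraction. No eigenfunction, coercivity property, modulation or topological argument is needed.
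\end{abstract}

\maketitle

\section{Introduction}

This paper is about multi-solitary waves of the nonlinear Klein-Gordon equation
\begin{equation}\label{NLKG}\tag{NLKG}
\partial_t^2u-\Delta u+u-f(u)=0,\qquad u(t,x)\in\R,\quad (t,x)\in\R\times\R^d,
\end{equation}
where $d\ge1$ and
\[
f(u)=|u|^{p-1}u,\qquad 1<p<\frac{d+2}{d-2}\quad(1<p<\infty\text{ if }d\le2).
\]
We write $U=(u,\partial_tu)$, and $\|U\|^2=\|u\|_{H^1}^2+\|\partial_tu\|_{L^2}^2$ for the norm of the energy space.

A \emph{bound state} is a nonzero solution $q\in H^1(\R^d)$ of $-\Delta q+q-f(q)=0$. It may change sign and need not be radial. Every bound state is of class $C^2$ and decays exponentially \cite[Theorem~8.1.1]{Ca}. For $\beta\in\R^d$ with $|\beta|<1$, set
\[
\gamma=\frac1{\sqrt{1-|\beta|^2}},\qquad
\Lambda_\beta x=x+(\gamma-1)\frac{(\beta\cdot x)\beta}{|\beta|^2}\qquad(\Lambda_0x=x).
\]
The Lorentz transformation
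\begin{equation}\label{boost}
\cL_\beta(t,x)=\big(\gamma(t-\beta\cdot x),\,\Lambda_\beta(x-\beta t)\big)
\end{equation}
leaves \eqref{NLKG} invariant and turns $q$ into the travelling wave $q(\Lambda_\beta(x-\beta t))$.

\smallskip

For nonintegrable equations, solutions converging to a sum of solitary waves go back to Merle \cite{Me} and Martel \cite{Ma}. Unstable waves were treated by C\^ote, Martel and Merle \cite{CMM}, and excited states of the Schr\"odinger equation with large relative speeds by C\^ote and Le Coz \cite{CL}. For \eqref{NLKG}, C\^ote and Mu\~noz \cite{CoMu} settled the case of ground states. C\^ote and Martel \cite{CM} then obtained the general statement, of which we give a new proof.

\begin{thm}[C\^ote-Martel]\label{th}
Let $N\ge1$, let $q_1,\dots,q_N$ be bound states, and let $\beta_1,\dots,\beta_N\in\R^d$ be pairwise distinct with $|\beta_n|<1$. Set
\[
r_n(t,x)=q_n(\Lambda_{\beta_n}(x-\beta_nt)),\qquad
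R_n=(r_n,\partial_tr_n)=(r_n,-\beta_n\cdot\nabla r_n).
\]
Then for some $T_0>0$ and $\omega>0$, \eqref{NLKG} has a solution $U\in C([T_0,\infty);H^1\times L^2)$ such that
\[
\forall t\ge T_0,\qquad\Big\|U(t)-\sum_{n=1}^NR_n(t)\Big\|\le e^{-\omega t}.
\]
\end{thm}

The proof in \cite{CM} computes the stable, unstable and null modes of each boosted state, and shows that the linearized energy is coercive up to these modes. It controls them by a localized energy-momentum functional, a bootstrap and Brouwer's theorem, and ends with a weak limit of solutions. Chen and Jendrej \cite{CJ1} gave another proof of the coercivity. They also used Lyapunov functionals to build an exponential dichotomy for the linear equation with several moving potentials, and suggested constructing multi-solitons from it by the Lyapunov-Perron method. That proposal is the closest to the present paper. Fixed point arguments were carried out by Le Coz, Li and Tsai \cite{LLT} for fast Schr\"odinger solitons, and by Chen and Jendrej for kinks \cite{CJ2} and for ground states of \eqref{NLKG} with $d=p=3$ \cite{CJ3}.

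\smallskip

We also use a fixed point. The simplification lies in the linear theory: existence requires only a right inverse of the linearized operator, and one can be found without describing the linearized flow. Let $D=(1-\Delta)^{1/2}$ and
\begin{equation}\label{K}
Kg(t)=\int_0^\infty\frac{\sin(\tau D)}{D}\,g(t+\tau)\,d\tau,
\end{equation}
so that $(\partial_t^2-\Delta+1)Kg=g$. For $\omega>0$ and $-\infty\le T<\infty$, let
\[
E_T=L^2\big((T,\infty)\times\R^d,\ e^{2\omega t}\,dt\,dx\big),\qquad E=E_{-\infty}.
\]
The integrand in \eqref{K} has norm at most $e^{-\omega\tau}\|g\|_{E_T}$ in $E_T$, so $K$ acts on $E_T$ with norm at most $1/\omega$. We identify the bounded functions
\[
V_n=f'(r_n),\qquad V=V_1+\dots+V_N
\]
with multiplication operators. Theorem~\ref{th} will be deduced from the next result.

\begin{prop}\label{pr}
For every sufficiently small $\omega>0$, there exist $T_1,C>0$ such that for all $T\ge T_1$, the operator $1-KV$ on $E_T$ has a linear right inverse of norm at most $C$.
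\end{prop}

Its proof, in Section~\ref{s:lin}, rests on two observations.
\begin{enumerate}
\item In the rest frame of one wave, the weight moves the time frequency off the real axis. Inverting $1-KV_n$ then only requires one negative number, which we are free to choose, to lie outside the spectrum of $-\Delta+1-f'(q_n)$.
\item By finite speed of propagation, $1-KV$ is close to $(1-KV_1)\cdots(1-KV_N)$ in operator norm when $T$ is large.
\end{enumerate}
Both have classical ancestors. Choosing a weight that avoids the spectrum is standard for elliptic operators on cylinders \cite{LM} and for semigroups on Hilbert spaces \cite{Pr}. Treating each moving potential in its own frame is usual for charge transfer models \cite{RSS}; see \cite{Ch} for the use of Lorentz transformations.

Section~\ref{s:nl} contains the contraction. It quotes the Strichartz estimate for the free equation and the fractional chain rule, and uses them as in the local Cauchy theory (we follow the choice of norms in \cite[Section~2]{KSV}). No result of \cite{CM} or of the other works on multi-solitons is used.

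\section{Linear theory for bound states}\label{s:lin}

Let $\gamma_n=(1-|\beta_n|^2)^{-1/2}$. Since $|\Lambda_\beta x|\ge|x|$, we can fix $c,\kappa>0$ such that
\begin{equation}\label{decay}
|r_n(t,x)|+|V_n(t,x)|\le Ce^{-c|x-\beta_nt|},\qquad
|\beta_m-\beta_n|\ge2\kappa\quad(m\ne n).
\end{equation}
The operator $L_n=-\Delta+1-f'(q_n)$ is self-adjoint on $L^2(\R^d)$ and bounded below. By Weyl's theorem its essential spectrum is $[1,\infty)$, so its negative spectrum is finite. Hence every sufficiently small $\omega>0$ satisfies
\begin{equation}\label{omega}
-\gamma_n^2\omega^2\notin\spec L_n,\qquad \gamma_n^2\omega\le c\qquad(1\le n\le N),\qquad \omega<\frac{c\kappa}2 .
\end{equation}
We fix such an $\omega$ for the rest of the paper. Constants may depend on $\omega$, but never on $T$.

\subsection{A potential at rest}

\begin{lem}\label{le:rest}
Let $W\in L^\infty(\R^d)$ be real valued, let $L=-\Delta+1-W$, and let $\nu>0$ satisfy $-\nu^2\notin\spec L$. Then $1-KW$ has a bounded inverse on $L^2(\R^{1+d},e^{2\nu t}\,dt\,dx)$.
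\end{lem}

\begin{proof}
We may complexify, since the inverse of a real operator is real. Write $z=\nu+i\xi$, $\xi\in\R$. By Plancherel's theorem, the map $g\mapsto(2\pi)^{-1/2}\int e^{zt}g(t)\,dt$ is unitary from the weighted space onto $L^2(\R_\xi;L^2(\R^d))$. It turns $K$ into multiplication by
\[
\int_0^\infty e^{-z\tau}\,\frac{\sin(\tau D)}D\,d\tau=(D^2+z^2)^{-1}.
\]
The distance from $-z^2=\xi^2-\nu^2-2i\nu\xi$ to $\spec L\subset\R$ is continuous in $\xi$, positive at $\xi=0$, and at least $2\nu|\xi|$. It therefore has a positive lower bound. As $L$ is self-adjoint, $(L+z^2)^{-1}$ is bounded on $L^2(\R^d)$ uniformly in $\xi$. The lemma follows from the resolvent identity
\[
\big(1-(D^2+z^2)^{-1}W\big)^{-1}=1+(L+z^2)^{-1}W.\qedhere
\]
\end{proof}

\begin{nb}
This lemma accounts for all the null and unstable directions. On $\ker L$, the multiplier $(L+z^2)^{-1}$ integrates twice from $t=+\infty$. On an eigenfunction with eigenvalue $-\lambda^2$, $\lambda>\nu$, it is the convolution in time with $-e^{-\lambda|t|}/(2\lambda)$. The dimensions of the eigenspaces play no role.
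\end{nb}

\subsection{A travelling potential}

\begin{lem}\label{le:one}
For each $n$, the operator $1-KV_n$ has a right inverse $A_n$ on $E_T$, bounded uniformly in $T$.
\end{lem}

\begin{proof}
It suffices to treat $T=-\infty$. Indeed, $Kg(t)$ depends only on the values of $g$ at later times, so on $E_T$ we may extend by zero, solve in $E$, and restrict to $t>T$.

Let $\cL=\cL_{\beta_n}$ be as in \eqref{boost}. It preserves Lebesgue measure, so $g\mapsto g\circ\cL$ is an isometry from $L^2(\R^{1+d},e^{2\gamma_n\omega t}\,dt\,dx)$ onto $\tilde E=L^2(\R^{1+d},e^{2\omega\tilde t}\,dt\,dx)$, where
\[
\tilde t=\gamma_n^2(t-\beta_n\cdot x)=t-\gamma_n^2\beta_n\cdot(x-\beta_nt).
\]
For $g\in C_c^\infty(\R^{1+d})$, the function $Kg$ is supported in $\supp g+\{|x|\le-t\}$, and it is the only smooth solution of $(\partial_t^2-\Delta+1)v=g$ that vanishes for large $t$. Since $\cL$ preserves this cone and this operator, $K(g\circ\cL)=(Kg)\circ\cL$. Thus $K$ extends boundedly to $\tilde E$. The extension agrees with \eqref{K} on $E\cap\tilde E$, in which $C_c^\infty$ is dense.

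Set $J=KV_n$. By Lemma~\ref{le:rest} with $W=f'(q_n)$ and $\nu=\gamma_n\omega$, the operator $1-J$ has a bounded inverse $B$ on $\tilde E$. By \eqref{decay} and \eqref{omega}, the function $e^{\omega|t-\tilde t|}V_n$ is bounded. Hence $V_n$, and with it $J$, maps each of $E$ and $\tilde E$ boundedly into $E\cap\tilde E$. It follows that
\[
A_n=1+J+JBJ
\]
is bounded on $E$, and $(1-J)A_n=1-J^2+J(1-J)BJ=1$.
\end{proof}

\subsection{Several potentials}

\begin{lem}\label{le:two}
If $m\ne n$, then $\|V_mKV_n\|_{E_T\to E_T}\to0$ as $T\to+\infty$.
\end{lem}

\begin{proof}
Let $\rho=\kappa T/2$. For $j=m,n$, replace $V_j$ by $V_j\mathbf 1_{\{|x-\beta_jt|\le\rho\}}$. By \eqref{decay}, this changes the operator by $O(e^{-c\rho})$ in norm. Now $D^{-1}\sin(\tau D)$ enlarges supports by a distance at most $\tau$. So, for the truncated potentials,
\[
V_m(t)\,\frac{\sin(\tau D)}D\,V_n(t+\tau)=0
\quad\text{unless}\quad|\beta_m-\beta_n|\,t\le2\rho+2\tau.
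\]
For $t\ge T$ the last condition forces $\tau\ge\rho$. By \eqref{K}, the truncated operator has norm at most $C\int_\rho^\infty e^{-\omega\tau}\,d\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr}]
Expanding $(1-KV_1)\cdots(1-KV_N)$ gives $1-KV$ plus finitely many products, each containing a factor $V_mKV_n$ with $m\ne n$. By Lemmas~\ref{le:one} and~\ref{le:two},
\[
(1-KV)\,A_N\cdots A_1=1+Z,\qquad\|Z\|_{E_T\to E_T}\le\tfrac12,
\]
for all large $T$. The required right inverse is $A=A_N\cdots A_1(1+Z)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{th}}\label{s:nl}

\subsection{Notation and classical estimates}
Set
\[
(a,b,\alpha)=\Big(\frac{2(d+1)}{d-1},\frac{2(d+1)}{d-2},\frac4{d-2}\Big)\ \text{ if }d\ge3,
\qquad(a,b,\alpha)=(6,6p,4p)\ \text{ if }d\le2,
\]
and let $a'$ be the exponent conjugate to $a$. In all cases
\begin{equation}\label{exp}
2<a<b,\qquad\frac1{a'}=\frac1a+\frac\alpha b,\qquad p-1\le\min\Big(\alpha,\frac b2\Big).
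\end{equation}
Let $\cH^s=H^{s+1/2}\times H^{s-1/2}$, so that $\cH^{1/2}$ is the energy space. We use three standard inequalities.

\smallskip

\emph{Strichartz estimate.} Let $I,I'$ be intervals of length $1$, let $g_1,g_2$ be supported in $I'\times\R^d$, and let $v=K(g_1+g_2)$. Then
\begin{equation}\label{str}
\|v\|_{L^a(I\times\R^d)}+\|(v,\partial_tv)\|_{C(I;\cH^0)}
\le C\big(\|g_1\|_{L^1_tH^{-1/2}_x}+\|g_2\|_{L^{a'}_{t,x}}\big),
\end{equation}
with $C$ independent of $I$ and $I'$. For $d\ge2$ we have $a=\frac{2(d+1)}{d-1}$, and this is the estimate of Strichartz \cite{St}, valid on intervals of any length; see \cite[Lemma~2.1]{KSV}. (The term $g_1$ is handled by the homogeneous estimate and Minkowski's inequality.) For $d=1$, it follows directly from \eqref{K} and the embeddings $H^{1/2}\subset L^6$ and $L^{6/5}\subset H^{-1/2}$.

\smallskip

\emph{Fractional chain rule} (\cite{CW}, \cite[Chapter~2, \S5]{Ta}). If $h\in C^1(\R)$, $h(0)=0$ and $|h'(y)|\le C|y|^\alpha$, then for functions on $\R^d$, with exponents related as in \eqref{exp},
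\begin{equation}\label{chain}
\|D^{1/2}h(u)\|_{L^{a'}}\le C\|u\|_{L^b}^\alpha\|D^{1/2}u\|_{L^a}.
\end{equation}

\emph{Sobolev inequality.} For functions on $\R^d$,
\begin{equation}\label{sob}
\|u\|_{L^b}^b\le C\|D^{1/2}u\|_{L^a}^a\|u\|_{H^1}^{b-a}.
\end{equation}
Indeed, if $d\le2$, each of the two norms on the right controls $\|u\|_{L^b}$. If $d\ge3$, they control the norms of $u$ in $L^{a_*}$ and $L^{2d/(d-2)}$ respectively, where $\frac1{a_*}=\frac1a-\frac1{2d}$. H\"older's inequality then applies, because $\frac a{a_*}+(b-a)\frac{d-2}{2d}=1$.

\smallskip

From now on $T\ge T_1$, functions are defined on $(T,\infty)\times\R^d$, and
\[
\|g\|_\ell=\|e^{\omega t}g\|_{L^\ell((T,\infty)\times\R^d)}.
\]
In particular $\|\cdot\|_2$ is the norm of $E_T$. For $s\in\{0,\frac12\}$, we define Banach spaces $X^s$ and $Y^s$ by the norms
\begin{align*}
\|v\|_{X^s}&=\|v\|_2+\|D^sv\|_a+\|e^{\omega t}(v,\partial_tv)\|_{L^\infty((T,\infty);\cH^s)},\\
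\|g\|_{Y^s}&=\inf\big\{\|g_1\|_2+\|D^sg_2\|_{a'}\ :\ g=g_1+g_2\big\}.
\end{align*}
Then $X^{1/2}\subset X^0$ and $Y^{1/2}\subset Y^0$. Multiplying \eqref{sob} by $e^{b\omega t}$ and integrating gives
\begin{equation}\label{Lb}
\|v\|_b\le C\|v\|_{X^{1/2}}.
\end{equation}

\subsection{The linearized equation}

\begin{lem}\label{le:S}
There is a linear map $S:Y^0\to X^0$ with $(\partial_t^2-\Delta+1-V)Sg=g$ and
\[
\|Sg\|_{X^s}\le C_0\|g\|_{Y^s},\qquad s\in\{0,\tfrac12\},
\]
where $C_0$ is independent of $T$. If $g\in Y^s$, then $(Sg,\partial_tSg)\in C([T,\infty);\cH^s)$.
\end{lem}

\begin{proof}
We first prove the bound and the continuity with $K$ in place of $S$. Let $g=g_1+g_2$ and $v=Kg$. For $j\ge0$, let $I_j=[T+j,T+j+1]$ and
\begin{align*}
x_j&=e^{\omega(T+j)}\Big(\|D^sv\|_{L^a(I_j\times\R^d)}+\sup_{I_j}\|(v,\partial_tv)\|_{\cH^s}\Big),\\
y_j&=e^{\omega(T+j)}\Big(\|g_1\|_{L^2(I_j\times\R^d)}+\|D^sg_2\|_{L^{a'}(I_j\times\R^d)}\Big).
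\end{align*}
On $I_j$ we have $D^sv=\sum_{k\ge j}K(\mathbf 1_{I_k}D^sg)$. Since $s\le\frac12$, applying \eqref{str} to each term gives $x_j\le C\sum_{k\ge j}e^{-\omega(k-j)}y_k$. By Young's inequality and $a'\le2\le a$,
\[
\|v\|_{X^s}\le C\|(x_j)\|_{\ell^2}\le C\|(y_j)\|_{\ell^2}\le C\big(\|g_1\|_2+\|D^sg_2\|_{a'}\big).
\]
The series for $(v,\partial_tv)$ converges in $\cH^s$ locally uniformly in time, which gives the continuity.

Now let $A$ be the right inverse from Proposition~\ref{pr}, and set $S=AK$. Then $\|Sg\|_2\le C\|Kg\|_2\le C\|g\|_{Y^s}$. The identity $(1-KV)Sg=Kg$ reads
\[
Sg=K(g+VSg),\qquad\text{where}\quad\|VSg\|_{Y^s}\le\|VSg\|_2\le C\|g\|_{Y^s}.
\]
All the assertions now follow from those for $K$.
\end{proof}

\subsection{Equation of the remainder and nonlinear estimates}
Let $r=\sum_nr_n$. Each $r_n$ solves \eqref{NLKG}, so $u=r+v$ is a solution if and only if
\begin{equation}\label{eq:v}
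(\partial_t^2-\Delta+1-V)v=g_0+\cN(v),
\end{equation}
where
\[
g_0=f(r)-\sum_nf(r_n),\qquad\cN(v)=f(r+v)-f(r)-Vv.
\]
Denote by $\mathbb B_\delta$ the closed ball of $X^{1/2}$ with center $0$ and radius $\delta$.

\begin{lem}\label{le:N}
We have $\|g_0\|_2\to0$ as $T\to\infty$. Moreover, for each $\eps>0$ there exist $T_\eps$ and $C_\eps$ such that for $T\ge T_\eps$, $\delta>0$ and $v,w\in\mathbb B_\delta$,
\begin{align}
\|\cN(v)\|_{Y^{1/2}}&\le\eps\delta+C_\eps(\delta^{b/2}+\delta^{1+\alpha}),\label{N1}\\
\|\cN(v)-\cN(w)\|_{Y^0}&\le(\eps+C_\eps\delta^\alpha)\|v-w\|_{X^0}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
\emph{Interactions.} Given $(t,x)$ with $t\ge0$, choose $n$ minimizing $|x-\beta_nt|$. Then $|x-\beta_mt|\ge\kappa t$ for $m\ne n$, so by \eqref{decay},
\[
\sum_{m\ne n}|r_m|\le Ce^{-c\kappa t/2}\sum_{m=1}^Ne^{-c|x-\beta_mt|/2}.
\]
The $r_m$ are bounded, $f$ is $C^1$ and $f(0)=0$, so $|g_0|\le C\sum_{m\ne n}|r_m|$. Thus $\|g_0(t)\|_{L^2}\le Ce^{-c\kappa t/2}$, and $\|g_0\|_2\to0$ by \eqref{omega}. Similarly, as $f'$ is uniformly continuous on bounded sets and $f'(0)=0$,
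\begin{equation}\label{V}
\|f'(r(t))-V(t)\|_{L^\infty}\to0\quad\text{as }t\to\infty.
\end{equation}

\emph{Pointwise bounds.} Fix $h\in C^1(\R)$ with $h=0$ on $[-1,1]$ and $h=f$ outside $[-2,2]$. By \eqref{exp}, $|h'(y)|\le C|y|^\alpha$. We claim that for $t\ge T_\eps$, $x\in\R^d$ and $y\in\R$,
\begin{equation}\label{point}
|f'(r+y)-V|\le\eps+C_\eps|y|^\alpha,\qquad
|\cN(y)-h(y)|\le\eps|y|+C_\eps|y|^{b/2}.
\end{equation}
By \eqref{V}, there are $T_\eps$ and $\eta\in(0,1]$ such that $|f'(r+y)-V|\le\eps$ for $t\ge T_\eps$ and $|y|\le\eta$. Since $\cN(0)=0$ and $\partial_y\cN=f'(r+y)-V$, both bounds hold for $|y|\le\eta$. For $|y|\ge\eta$, we use $|f(r+y)-f(y)|\le C(1+|y|^{p-1})$ and the boundedness of $r$, $V$ and $f-h$. The two left-hand sides are then at most $C(1+|y|^{p-1})$ and $C(1+|y|+|y|^{p-1})$ respectively, and \eqref{point} follows from \eqref{exp}.

\smallskip

\emph{Proof of \eqref{N1}.} Write $\cN(v)=(\cN(v)-h(v))+h(v)$. Using $e^{\omega t}\ge1$, we get from \eqref{point} and from \eqref{chain} with H\"older's inequality in time
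\[
\|\cN(v)-h(v)\|_2\le\eps\|v\|_2+C_\eps\|v\|_b^{b/2},\qquad
\|D^{1/2}h(v)\|_{a'}\le C\|v\|_b^\alpha\|D^{1/2}v\|_a.
\]
We conclude by \eqref{Lb}.

\smallskip

\emph{Proof of \eqref{N2}.} By the first bound in \eqref{point}, we can write $\cN(v)-\cN(w)=g_1+g_2$ with $|g_1|\le\eps|v-w|$ and $|g_2|\le C_\eps(|v|+|w|)^\alpha|v-w|$. Hence
\[
\|g_1\|_2\le\eps\|v-w\|_2,\qquad
\|g_2\|_{a'}\le C_\eps(\|v\|_b+\|w\|_b)^\alpha\|v-w\|_a,
\]
and we use \eqref{Lb} again.
\end{proof}

\subsection{Conclusion: fixed point argument}
Following Kato \cite{Ka}, we equip $\mathbb B_\delta$ with the weaker distance of $X^0$. It is complete: if a sequence in $\mathbb B_\delta$ converges in $X^0$, its limit lies in $\mathbb B_\delta$ by weak and weak-$*$ lower semicontinuity of norms. Define
\[
\Phi(v)=S\big(g_0+\cN(v)\big).
\]
Take $\eps=1/(4C_0)$. Next choose $\delta\in(0,1]$ with $C_0C_\eps(\delta^{b/2-1}+\delta^\alpha)\le\frac14$, which is possible since $b>2$. Finally choose $T=T_0\ge\max(T_1,T_\eps)$ with $C_0\|g_0\|_2\le\delta/2$. By Lemmas~\ref{le:S} and~\ref{le:N}, for $v,w\in\mathbb B_\delta$,
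\[
\|\Phi(v)\|_{X^{1/2}}\le\delta,\qquad
\|\Phi(v)-\Phi(w)\|_{X^0}\le\tfrac12\|v-w\|_{X^0}.
\]
So $\Phi$ has a fixed point $v\in\mathbb B_\delta$. By Lemma~\ref{le:S}, $v$ solves \eqref{eq:v} and $(v,\partial_tv)$ belongs to $C([T_0,\infty);H^1\times L^2)$. Therefore $u=r+v$ is a solution of \eqref{NLKG} in the energy space, and for all $t\ge T_0$,
\[
\Big\|U(t)-\sum_{n=1}^NR_n(t)\Big\|=\|(v,\partial_tv)(t)\|\le\delta e^{-\omega t}\le e^{-\omega t}.
\]
This proves Theorem~\ref{th}.\qed

\end{document}
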